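\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{The $p$-adic completion of cusp forms over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the $p$-adic supremum norm on ordinary cusp forms on $PGL_n$ over a global function field of characteristic $p$. We show that the completion of every local component determines the restriction of the unit root characters to the decomposition group, even where these are infinitely ramified. For $n=2$ we prove the converse: the norm is a tensor product of explicit local norms. This gives a $p$-adic local Langlands correspondence for elliptic curves with transcendental $j$-invariant over every local field of characteristic $p$, with local-global compatibility, and expresses the Manin constant through local terms. For every $n$ we also identify the big ordinary Hecke algebra with the quotient of an Iwasawa algebra by $n-1$ Stickelberger elements.
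\end{abstract}
\maketitle

\section{Introduction}

\begin{notn}
Let $\mathcal C$ be a smooth projective geometrically connected curve of genus $g_{\mathcal C}$ over $\mathbb F_q$, where $q=p^d$, with function field $F$ and ad\`ele ring $\mathbb A$. Fix $n\geq2$ and put $G=PGL_n$ and $X=G(F)\backslash G(\mathbb A)$. Let $L$ be a finite extension of $\mathbb Q_p(\mu_p)$ with ring of integers $R$, uniformiser $\lambda$ and absolute value $|\cdot|_p$, where $|p|_p=1/p$. Cusp forms on $X$ are locally constant and compactly supported. So they make sense with values in $L$, and they have a norm $\|f\|=\max|f|_p$. Let $\pi=\bigotimes'\pi_x$ be a cuspidal representation defined over $L$. The choice of a non-zero vector $\phi^x$ away from a place $x$ gives an invariant norm on $\pi_x\cong\pi_x\otimes\phi^x$, whose equivalence class does not depend on this choice. Let $\Pi_x$ be the completion of $\pi_x$.

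We call $\pi$ {\it ordinary at} $v$ if $\pi_v$ is unramified and the eigenvalues of the Hecke operators $T_{v,1},\ldots,T_{v,n-1}$ are $p$-adic units. We call $\pi$ {\it ordinary} if this holds for almost all $v$; it suffices that it holds for one. For example the representation of $PGL_2(\mathbb A)$ attached to any non-isotrivial elliptic curve $E$ is ordinary. If $\pi$ is ordinary there are continuous characters $\chi_1,\ldots,\chi_n:F^*\backslash\mathbb A^*\to R^*$, its {\it unit root characters}, such that the Hecke polynomial at almost every $v$ has the roots $q_v^{i-1}\chi_i(v)$ (Proposition \ref{exist}). For $E$ the character $\chi_1$ gives the Galois action on the $p$-adic Tate module. For a diagonal matrix $t$ we put $\chi(t)=\prod_i\chi_i(t_i)$, and $\chi_x$ denotes the component of $\chi$ at $x$.
\end{notn}

The normalised Hecke eigenform $\psi_E$ of $E$ has norm $p^{m(E)}$, where $m(E)$ is the Manin constant studied by P\'al \cite{Pal}. Improving on work of Tan \cite{Tan}, he showed that $m(E)\leq d(\frac1{12}\deg(\Delta_E)+g_{\mathcal C}-1)$ if $p$ does not divide the class number of $F$, with equality if the elliptic surface is ordinary in dimension $2$. This concerns a single vector. Behind it are two questions about the whole representation: is the norm determined by local data, and which local data does it remember? For modular forms over $\mathbb Q$ such questions are answered by the $p$-adic Langlands correspondence and its local-global compatibility \cite{Br,Co,E2}. Over other number fields locality is a well-known problem; see \cite{BH}. We know of no earlier answer over function fields. We begin with the second question.

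Let $N\subset G$ be the upper triangular unipotent subgroup and put $N_0=N(\mathcal O_x)$. Let $D^+$ be the monoid of diagonal $t\in G(F_x)$ with $tN_0t^{-1}\subseteq N_0$. It acts on $N_0$-fixed vectors through the operators $U_t=\sum_{u\in N_0/tN_0t^{-1}}ut$.

\begin{thm}\label{A}
Let $\pi$ be ordinary and let $x$ be any place. Then $\Pi_x$ is admissible and its space of smooth vectors is $\pi_x$. Moreover $\chi_x$ is the one and only character $\xi:D^+\to R^*$ for which $\Pi_x$ has a non-zero $N_0$-fixed vector on which every $U_t$ acts by $\xi(t)$. In particular $\Pi_x$ determines the pair $(\pi_x,\chi_x)$.
\end{thm}

Nothing is assumed at $x$. If $E$ has good supersingular reduction there, then $\pi_x$ only records the trace of Frobenius and has no vector as in the theorem, while $\chi_x$ is infinitely ramified \cite{Ig}. So the completion acquires a new vector, which sees the whole Igusa tower at $x$.

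For $n=2$ we answer the first question by computing the norm. We realise $\pi_x$ in its Kirillov model, a space of functions on $F_x^*$ (see Notation \ref{kir}). For $\phi\in\pi_x$ put $\phi^\chi(a)=\phi(a)|a|^{-1}\chi_{1}(a)^{-1}$, where $|a|\in p^{\mathbb Z}$ is the module of $a$. Let $\mathfrak a$ be any fractional ideal containing the support of $\phi$, normalise the Haar measure by $\vol(\mathcal O_x)=1$, and put
$$\|\phi\|_\chi=\sup_{Y,\varepsilon}\Big|\frac{\vol(\mathfrak a)}{\#Y}\sum_{a\in Y}\phi^\chi(a)\varepsilon(a)\Big|_p.$$
Here $Y$ runs through the finite additive subgroups of $\mathfrak a$, and $\varepsilon$ runs through the characters of $Y$. The value $\phi^\chi(0)$ is defined by continuity, as the next theorem allows.

\begin{thm}\label{B}
Let $n=2$ and let $\pi$ be ordinary. For every place $x$ and every $\phi\in\pi_x$ the function $\phi^\chi$ extends continuously to $F_x$, and $\|\cdot\|_\chi$ is a $G(F_x)$-invariant norm on $\pi_x$. The supremum norm on $\pi$ is $q^{g_{\mathcal C}-1}$ times the tensor product of these norms. In particular $\Pi_x$ depends only on the pair $(\pi_x,\chi_x)$.
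\end{thm}

\begin{cor}\label{C}
To every elliptic curve $E$ with transcendental $j$-invariant over a local field $K$ of characteristic $p$ one can attach an admissible unitary Banach representation $\Pi(E)$ of $PGL_2(K)$ and a rational number $m_K(E)$ such that:
\begin{enumerate}
\item[$(i)$] for any prime $l\neq p$, we have $\Pi(E)\cong\Pi(E')$ if and only if the rational Tate modules satisfy $V_lE\cong V_lE'$ and $V_pE\cong V_pE'$,
\item[$(ii)$] if $\pi$ is attached to a non-isotrivial elliptic curve $E$ over $F$, then $\Pi_x\cong\Pi(E_{F_x})$ for every $x$, and
$$m(E)=d(g_{\mathcal C}-1)+\sum_xm_{F_x}(E_{F_x}),$$
\item[$(iii)$] we have $m_K(E)=0$ if $E$ has good ordinary or multiplicative reduction.
\end{enumerate}
\end{cor}

Our last result is the global counterpart of these statements. Let $S$ be a finite non-empty set of places and let $\Gamma$ be the Galois group of the maximal abelian extension of $F$ unramified outside $S$. The Iwasawa algebra $\Lambda=\mathbb Z_p[[\Gamma^n/\Gamma]]$, with $\Gamma$ embedded diagonally, carries universal characters $\boldsymbol\chi_1,\ldots,\boldsymbol\chi_n$ of $\Gamma$ with product $1$. For a character $\xi$ of $\Gamma$ put $L_S(\xi,t)=\prod_{v\notin S}(1-\xi(v)t^{\deg(v)})^{-1}$. This power series converges $p$-adically at $t=1$, so we have Stickelberger elements
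$$\theta_i=L_S(\boldsymbol\chi_{i+1}/\boldsymbol\chi_i,1)\in\Lambda\qquad(1\leq i<n).$$
Let $\mathbb T_S$ be the closure of the image of $\mathbb Z_p[T_{v,i}:v\notin S]$ in $\prod_\pi\overline{\mathbb Z}_p$, where $\pi$ runs through the cuspidal representations over $\overline{\mathbb Q}_p$ which are ordinary at every $v\notin S$. Let $\widehat{\mathcal A}_S$ be the completion of the space of $L$-valued cusp forms unramified outside $S$.

\begin{thm}\label{D}
The unit root characters induce an isomorphism
$$\Lambda/(\theta_1,\ldots,\theta_{n-1})\cong\mathbb T_S.$$
A system of Hecke eigenvalues in $R^*$ occurs in $\widehat{\mathcal A}_S$ if and only if its Hecke polynomials have the roots $q_v^{i-1}\chi_i(v)$ for continuous characters $\chi_i:\Gamma\to R^*$ with product $1$ such that $L_S(\chi_{i+1}/\chi_i,1)=0$ for $1\leq i<n$.
\end{thm}

Over $\mathbb Q$ Stickelberger elements govern only the quotient of the Hecke algebra by the Eisenstein ideal \cite{MaW}. Here they give the entire ordinary Hecke algebra.

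None of our results restricts $p$, the curve or the ramification. On the other hand we prove locality only for $n=2$, we do not treat non-ordinary representations, and $\Pi_x$ is the closure of the classical vectors, which may be smaller than the full Hecke eigenspace.

The proofs exploit the fact that unipotent groups over $F$ are unions of finite $p$-groups. As a result counting functions tend to zero $p$-adically, which makes divergent theta lifts converge. Also Whittaker characters are trivial modulo $\lambda$, which turns Whittaker vectors into ordinary vectors. Several ideas come from elsewhere. Ordinary parts and the map in Lemma \ref{J} are due to Emerton \cite{E1}, and Hauseux \cite{Ha} found that they behave specially in characteristic $p$. The density argument of Lemma \ref{dense} follows \cite{Sch} and \cite{EP}, and the analysis of extensions in Proposition \ref{vanish} follows Drinfeld and Kedlaya \cite{DK}. Norms on Kirillov models were studied in other settings in \cite{KS} and \cite{Ho}.

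\begin{cont}
Chapter two constructs the unit root characters and shows that they annihilate the Stickelberger elements. Chapter three goes back from characters to eigenforms by theta lifts, and chapter four deduces Theorem \ref{D}. The fifth chapter collects elementary facts about a norm on functions on $\mathbb F_p$-vector spaces. We prove Theorem \ref{A} in the sixth chapter, and Theorem \ref{B} and Corollary \ref{C} in the last.
\end{cont}

\section{Unit root characters}

\begin{notn}\label{hecke}
For a place $x$ let $\mathcal O_x$, $\mathfrak p_x$, $\varpi_x$ and $q_x$ be the valuation ring, its maximal ideal, a uniformiser and the order of the residue field. Put $\mathcal O=\prod_x\mathcal O_x$. A subscript $S$ indicates components in $S$ and a superscript $S$ components outside $S$. We view characters of $\Gamma$ as id\`ele class characters and write $\xi(v)=\xi(\varpi_v)$ for $v\notin S$.

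On $GL_m$ the operator $T_{v,i}$ sums a function of a lattice in $F_v^m$ over the sublattices with quotient $(\mathcal O_v/\mathfrak p_v)^i$. The Hecke polynomial is $P_v(Z)=\sum_{i}(-1)^iq_v^{i(i-1)/2}T_{v,i}Z^{m-i}$. The equation
\begin{equation}\label{roots}
P_v(Z)=\prod_{i=1}^m(Z-q_v^{i-1}c_i)
\end{equation}
expresses $T_{v,i}$ as $c_1\cdots c_i$ plus $q_v$ times an integral polynomial in the $c_j$. So if the $T_{v,i}$ are given as units of a profinite $\mathbb Z_p$-algebra, successive approximation shows that (\ref{roots}) has a unique solution in units $c_i$ of that algebra.

If $\mathfrak n$ is an effective divisor with support $S$, a ray class modulo $\mathfrak n$ of large degree $j$ contains exactly $q^{j+1-g_{\mathcal C}-\deg(\mathfrak n)}$ effective divisors. Hence $L_S(\xi,t)$ is a polynomial if $\xi$ has values in a $\mathbb Z_p$-algebra of finite cardinality, and it converges at $t=1$ if $\xi$ has values in a profinite one.
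\end{notn}

\begin{prop}\label{exist}
Let $\pi$ be ordinary at every $v\notin S$. There are unique continuous characters $\chi_1,\ldots,\chi_n:\Gamma\to R^*$ such that {\rm(\ref{roots})} holds on $\pi$ with $c_i=\chi_i(v)$ for all $v\notin S$. Their product is $1$.
\end{prop}

\begin{proof}
By Theorem 4.2.2 of \cite{Abe}, followed by a constant twist, there is an irreducible overconvergent $F$-isocrystal with $\overline{\mathbb Q}_p$-coefficients on $\mathcal U=\mathcal C-S$ whose Frobenius at $v$ has characteristic polynomial $P_v$. Let $\mathcal M$ be the underlying convergent $F$-isocrystal. Its slopes are $0,1,\ldots,n-1$ at every point. So it has a slope filtration (\cite{K2}, Corollary 4.2), whose graded pieces $\mathcal M_i$ have rank one and slope $i-1$. Unit root $F$-isocrystals correspond to continuous representations of $\pi_1(\mathcal U)$ (\cite{Cr}, Theorem 2.1), so the Tate twists of the $\mathcal M_i$ give the characters $\chi_i$. The remaining claims follow from the uniqueness in (\ref{roots}) and the Chebotarev density theorem.
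\end{proof}

\begin{rem}
The eigenvalues of the $T_{v,i}$ are always integral. So the semicontinuity of Newton polygons, applied to the isocrystal of $\pi$, shows that $\pi$ is ordinary as soon as it is ordinary at one place.
\end{rem}

\begin{notn}
For the rest of this chapter enlarge $L$ so that $R$ contains $W(\mathbb F_q)$ and $\mathcal M$ is defined over $L$. Choose a smooth weakly complete lift of the affine curve $\mathcal U$ over $W(\mathbb F_q)$ and a lift $\sigma$ of its $q$-power Frobenius. Extend scalars to $R$ linearly, and call the resulting ring $A^\dagger$ and its completion $A$. Let $\mathcal N$ be an invertible $A$-module with an isomorphism $\varphi:\sigma^*\mathcal N\to\mathcal N$, whose Frobenius eigenvalues are $\xi(v)$ for a continuous character $\xi$ of $\Gamma$. Composing $\varphi^{-1}$ with the trace of $\sigma$ gives Dwork operators $\Psi$ on $\mathcal N$ and on $\mathcal N\otimes\Omega^1$. They satisfy $\Psi\varphi=q$ and $\Psi\mathcal N\subseteq p\mathcal N$. They commute with any connection for which $\varphi$ is horizontal.
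\end{notn}

\begin{lemma}\label{trace}
If $\Psi$ fixes a non-zero $\eta\in\mathcal N\otimes\Omega^1$, then $L_S(\xi^{-1},1)=0$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ does not divide $\eta$. Fix $k\geq1$ and choose a pair $(\mathcal N^\dagger,\varphi^\dagger)$ over $A^\dagger$ which is congruent to $(\mathcal N,\varphi)$ modulo $\lambda^k$. Its Dwork operators $\Psi^\dagger$ are nuclear. Monsky's trace formula (\cite{Mo}; see \cite{Wan}, \S3, for $\sigma$-modules) expresses the $L$-function of its dual as a quotient of their Fredholm determinants, so
$$L_S(\xi^{-1},t)\equiv\frac{\det(1-t\Psi^\dagger\mid\mathcal N^\dagger\otimes\Omega^1[1/p])}{\det(1-t\Psi^\dagger\mid\mathcal N^\dagger[1/p])}\pmod{\lambda^k}.$$
Both determinants are entire series over $R$, and the denominator is $1$ modulo $\lambda$. Choose $\eta^\dagger\in\mathcal N^\dagger\otimes\Omega^1$ congruent to $\eta$ modulo $\lambda^k$. Then $\lim_j(\Psi^\dagger)^{j!}\eta^\dagger$ is also congruent to $\eta$. It lies in the slope zero part of $\mathcal N^\dagger\otimes\Omega^1$, which is a free $R$-module of finite rank. On this module $1-\Psi^\dagger$ therefore kills a primitive vector modulo $\lambda^k$, so its determinant is divisible by $\lambda^k$. Hence $L_S(\xi^{-1},1)\equiv0$ modulo $\lambda^k$ for every $k$.
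\end{proof}

\begin{prop}\label{vanish}
In the situation of Proposition \ref{exist} we have $L_S(\chi_{i+1}/\chi_i,1)=0$ for $1\leq i<n$.
\end{prop}

\begin{proof}
Restriction from overconvergent to convergent $F$-isocrystals is fully faithful \cite{K1}, so $\mathcal M$ is indecomposable. Thus the $i$-th step of its slope filtration is not a direct summand. By d\'evissage there is a non-split extension of $\mathcal M_b$ by $\mathcal M_a$ for some $a\leq i<b$. Put $s=b-a$. Then $\mathcal M_b^\vee\otimes\mathcal M_a=(\mathcal N[1/p],q^{-s}\varphi)$ for a pair $(\mathcal N,\varphi)$ as above with $\xi=\chi_a/\chi_b$, and we get a non-split extension of the unit object by it.

Let $e$ be a lift of $1$ to this extension. Put $\eta=\nabla e$, and let the Frobenius send $e$ to $e+c$. Then $q^{-s}\varphi\eta=\eta+\nabla c$. Applying $\Psi$ we see that $(1-q^{s-1}\Psi)\eta$ lies in $\nabla\mathcal N[1/p]$. As $1-q^{s-1}\Psi$ is invertible on $\mathcal N$, we may change $e$ so that $\eta=q^{s-1}\Psi\eta$.

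Suppose that $\eta=0$. Then $c$ is horizontal. The operator $q^{-s}\varphi-1$ is invertible on horizontal sections of $\mathcal N[1/p]$, since $\varphi$ acts there by a unit. So the extension would split. Therefore $\eta\neq0$. Since $\Psi$ is integral this forces $s=1$, that is, $(a,b)=(i,i+1)$. Now apply Lemma \ref{trace} to a multiple of $\eta$.
\end{proof}

\section{Theta lifts with finite coefficients}

\begin{defn}
In this chapter $Q$ is a commutative $\mathbb Z_p$-algebra of finite cardinality, and $\chi_1,\chi_2,\ldots:\Gamma\to Q^*$ are continuous characters. An {\it eigenform of type} $(\chi_1,\ldots,\chi_m)$ is a function $f:GL_m(F)\backslash GL_m(\mathbb A)\to Q$ such that:
\begin{enumerate}
\item[$(a)$] it is invariant under an open subgroup containing $GL_m(\mathcal O^S)$ and has central character $\chi_1\cdots\chi_m$,
\item[$(b)$] it satisfies (\ref{roots}) with $c_i=\chi_i(v)$ for every $v\notin S$,
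\item[$(c)$] its support is compact modulo the centre,
\item[$(d)$] its values generate the unit ideal.
\end{enumerate}
Given such an $f$, choose an effective divisor $\mathfrak n$ with support $S$ and let $J\subset GL_m(\mathcal O)$ be the principal congruence subgroup of level $\mathfrak n$. By $(a)$ and $(c)$ we may take $\mathfrak n$ so large that $J$ fixes $f$ and $GL_m(F)\cap hJh^{-1}=1$ whenever $f(h)\neq0$. Let $\Sigma$ be the set of $m\times(m+1)$ matrices over $\mathcal O$ whose first $m$ columns form a matrix congruent to $1$ modulo $\mathfrak n$. For $g\in GL_{m+1}(\mathbb A)$ put
\begin{align*}
\nu(h,g)&=\#\{\zeta\in M_{m\times(m+1)}(F):h^{-1}\zeta g\in\Sigma\},\\
\Theta f(g)&=\sum_{h\in GL_m(F)\backslash GL_m(\mathbb A)/J}f(h)\nu(h,g).
\end{align*}
Over $\mathbb C$ this would be an Eisenstein series attached to a Godement section, outside its range of convergence.
\end{defn}

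\begin{prop}\label{theta}
The sum $\Theta f(g)$ has finitely many non-zero terms and does not depend on $\mathfrak n$. If $L_S(\chi_m^{-1},1)=0$, then $\Theta f$ is an eigenform of type $(\chi_1,\ldots,\chi_m,1)$.
\end{prop}

\begin{proof}
Let $\mathcal V_g$ and $\mathcal V_h$ be the vector bundles defined by the lattices $g\mathcal O^{m+1}$ and $h\mathcal O^m$. The matrices counted by $\nu(h,g)$ are maps $\mathcal V_g\to\mathcal V_h$ of rank $m$, and they form a union of cosets of $\Hom(\mathcal V_g,\mathcal V_h(-\mathfrak n))$. Let $\mu_1\geq\cdots\geq\mu_{m+1}$ be the Harder--Narasimhan slopes of $\mathcal V_g$, let $\mathcal V''$ be its last Harder--Narasimhan quotient, and let $\mu$ be the slope of $\mathcal V_h$. There are constants $C$, $C'$ with the following properties for all $g$ and all $h$ in the support of $f$.
\begin{enumerate}
\item[$(i)$] By $(c)$, every map $\mathcal V_g\to\mathcal V_h$ kills the part of $\mathcal V_g$ with slopes greater than $\mu+C$. So $\nu(h,g)=0$ unless $\mu_2\leq\mu+C$.
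\item[$(ii)$] By Riemann--Roch, if $\mu>\mu_{m+1}+C'$ then the order of $\Hom(\mathcal V'',\mathcal V_h(-\mathfrak n))$ is zero in $Q$. Hence so is $\nu(h,g)$.
\end{enumerate}
Thus the sum is finite, and it vanishes unless $\mu_2-\mu_{m+1}\leq C+C'$. If $J'$ and $\Sigma'$ belong to a larger divisor, then $\Sigma$ is the disjoint union of the sets $j\Sigma'$ for $j\in J/J'$. So the sum is independent of $\mathfrak n$. Property $(a)$ for $\Theta f$ is clear.

For $(b)$ fix $v\notin S$ and a matrix $\zeta$ of rank $m$. The condition at $v$ says that the lattice $\zeta g\mathcal O_v^{m+1}$ lies in $h\mathcal O_v^m$. Consider the sublattices of $g\mathcal O_v^{m+1}$ which occur in $T_{v,i}$. Those which contain $\ker(\zeta)\cap g\mathcal O_v^{m+1}$ correspond bijectively to the sublattices of $\zeta g\mathcal O_v^{m+1}$ occurring in $T_{v,i}$. The others map $q_v^{m-i+1}$ to one onto those occurring in $T_{v,i-1}$. The inclusion relation between lattices is a formal sum of Hecke operators, so it commutes with the $T_{v,j}$. Enlarge $\mathfrak n$ so that the stabilisers are trivial on the Hecke neighbours of the support of $f$ as well. Summation by parts then gives
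$$T_{v,i}\Theta f=\Theta(T_{v,i}f+q_v^{m-i+1}T_{v,i-1}f),$$
where $T_{v,m+1}f=0$. This says that $\Theta$ multiplies the Hecke polynomial by $Z-q_v^m$.

For $(c)$ it suffices to show that $\Theta f(g)=0$ when $\mu_2-\mu_{m+1}\leq C+C'<\mu_1-\mu_{m+1}$. In this case $\mathcal V_g$ has a line subbundle $\mathcal L$ of degree $\mu_1$. The sum is unchanged if we count only the maps which kill $\mathcal L$. Indeed all maps do so by $(i)$ if $\mu\leq\mu_{m+1}+C'$, and otherwise both counts vanish in $Q$ by $(ii)$. We may assume that $\mathcal L$ is the first coordinate line and that $g=\left(\begin{smallmatrix}*&*\\0&y\end{smallmatrix}\right)\kappa$ with $y\in GL_m(\mathbb A)$ and $\kappa\in GL_{m+1}(\mathcal O)$. Let $\kappa'$ be the lower left $m\times m$ block of $\kappa$. We are counting the $\zeta=(0,\gamma)$, with $\gamma\in GL_m(F)$, for which $z=h^{-1}\gamma y$ is integral and $z\kappa'\equiv1$ modulo $\mathfrak n$. There are none unless $\kappa'_S\in GL_m(\mathcal O_S)$, and then we may change $y$ and $\kappa$ so that $\kappa'_S=1$. Let $\Sigma_0$ be the set of integral $z\in GL_m(\mathbb A)$ with $z\equiv1$ modulo $\mathfrak n$. Unfolding, and ordering the terms by degree, we get
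$$\Theta f(g)=\sum_{z\in J\backslash\Sigma_0}f(yz^{-1})=f(y)\prod_{i=1}^mL_S(\chi_i^{-1},q^{m-i}).$$
The last step is Tamagawa's identity \cite{Tam}: if $P_v$ has the roots $\alpha_i$, the sums over the overlattices of colength $j$ have the generating series $\prod_i(1-q_v^{m-1}\alpha_i^{-1}t)^{-1}$. The factor with $i=m$ vanishes by assumption.

For $(d)$ let $y\in GL_m(\mathbb A)$ and $u\in\mathbb A^m$. Unfolding the first $m$ columns of $\zeta$ gives
$$\Theta f\begin{pmatrix}y&u\\0&1\end{pmatrix}=\sum_{z\in J\backslash\Sigma_0}f(yz^{-1})\,\#\{\beta\in F^m:u+\beta\in yz^{-1}\mathcal O^m\}.$$
Suppose that $F^m\cap y\mathcal O^m=0$, which holds after multiplying $y$ by a suitable scalar. The sum of these values over the finite group $\mathbb A^m/(F^m+y\mathcal O^m)$ is
$$\sum_zf(yz^{-1})[z^{-1}\mathcal O^m:\mathcal O^m]\equiv f(y)\pmod{pQ}.$$
Since $p$ is nilpotent in $Q$, property $(d)$ passes from $f$ to $\Theta f$.
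\end{proof}

\begin{cor}\label{eis}
If $L_S(\chi_{i+1}/\chi_i,1)=0$ for $1\leq i<n$, there is an eigenform of type $(\chi_1,\ldots,\chi_n)$. Its construction commutes with homomorphisms $Q\to Q'$.
\end{cor}

\begin{proof}
Put $f_1=\chi_1$ and $f_{m+1}=(\chi_{m+1}\circ\det)\cdot\Theta\big((\chi_{m+1}^{-1}\circ\det)\cdot f_m\big)$.
\end{proof}

\section{The ordinary Hecke algebra}

\begin{lemma}\label{dense}
Let $y$ be a place and let $\mathbb K$ be a compact open subgroup of $G(\mathbb A^y)$. Every locally constant compactly supported function $X/\mathbb K\to R/\lambda^k$ is the reduction of a $\mathbb K$-invariant $R$-valued cusp form.
\end{lemma}

\begin{proof}
By induction we may assume that $k=1$. Let $\mathfrak P$ be the radical of the standard Iwahori order in $M_n(F_y)$, and let $J_e$ be the image of $1+\varpi_y^e\mathfrak P$ in $G(F_y)$. Choose a non-trivial character $\tau_0$ of $\mathcal O_y/\mathfrak p_y$ and define a character of $J_e$ by
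$$\vartheta(1+\varpi_y^eb)=\tau_0(b_{12}+\cdots+b_{n-1,n}+\varpi_y^{-1}b_{n1}).$$
Conjugation by the Iwahori subgroup only multiplies the $n$ summands by units. Every maximal parabolic subgroup is conjugate under the Iwahori subgroup to one containing the diagonal torus. The unipotent radical of the latter contains the root group of an entry $(i,i+1)$ with $i\in\mathbb Z/n$. So $\vartheta$ is non-trivial on the intersection of $J_e$ with the unipotent radical of any proper parabolic subgroup of $G(F_y)$. It follows that every smooth function on $X$ which transforms under $J_e$ by $\vartheta$ is cuspidal.

For large $e$ the given function is $J_e$-invariant, and $G(F)\cap gJ_e\mathbb Kg^{-1}=1$ for all $g$ in its support. For such $g$ the rule $\gamma gj\kappa\mapsto\vartheta(j)$ defines a cusp form supported on $G(F)gJ_e\mathbb K$. It is congruent modulo $\lambda$ to the characteristic function of this set, because $\vartheta$ has values in $\mu_p$.
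\end{proof}

\begin{lemma}\label{factor}
Let $Q$ be a commutative $\mathbb Z_p$-algebra of finite cardinality. Let $f:X/G(\mathcal O^S)\to Q$ be a locally constant compactly supported function whose values generate the unit ideal. If $T_{v,i}f=a_{v,i}f$ with $a_{v,i}\in Q^*$ for all $v\notin S$ and all $i$, then $T_{v,i}\mapsto a_{v,i}$ extends to a continuous homomorphism $\mathbb T_S\to Q$.
\end{lemma}

\begin{proof}
Embed the additive group of $Q$ into a power of $R/p^k$ for some $k$. By Lemma \ref{dense} the coordinates of $f$ lift to the module of $R$-valued cusp forms of some level supported in $S$. Let $H$ be the image of $\mathbb Z_p[T_{v,i}]$ in the endomorphisms of this module. It is a finite $\mathbb Z_p$-module. An operator which vanishes in $H$ kills $f$, so its eigenvalue is zero. Thus we get a map $H\to Q$. It factors through the product $H'$ of those local factors of $H$ in which all $T_{v,i}$ are units. The Hecke operators act semisimply on cusp forms, so $H'$ is the image of $\mathbb T_S$ in a finite subproduct of $\prod_\pi\overline{\mathbb Z}_p$.
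\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Propositions \ref{exist} and \ref{vanish} give a continuous homomorphism $\Lambda/(\theta_i)\to\prod_\pi\overline{\mathbb Z}_p$. Its image is closed and contains the $T_{v,i}$. By the unique solvability of (\ref{roots}) the elements $\boldsymbol\chi_i(v)$, which generate $\Lambda$ topologically, are mapped into $\mathbb T_S$. So the image is $\mathbb T_S$.

Conversely apply Corollary \ref{eis} and Lemma \ref{factor} to every finite discrete quotient of $\Lambda/(\theta_i)$. In the limit we get a continuous map $\mathbb T_S\to\Lambda/(\theta_i)$. The composite endomorphism of $\Lambda/(\theta_i)$ fixes the coefficients of $\prod_i(Z-q_v^{i-1}\boldsymbol\chi_i(v))$, even after the powers $q_v^{i(i-1)/2}$ are removed, since these normalised coefficients correspond to the $T_{v,i}$ under both maps. Hence it fixes every $\boldsymbol\chi_i(v)$ and is the identity. This proves the first claim.

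By Lemma \ref{dense} the space $\widehat{\mathcal A}_S$ consists of all continuous functions on $X/G(\mathcal O^S)$ which vanish at infinity. Suppose that it contains an eigenvector of norm $1$ with eigenvalues in $R^*$. Lemma \ref{factor}, applied modulo every $\lambda^k$, gives a continuous map $\mathbb T_S\to R$, and hence characters as claimed. Conversely, given such characters, the eigenforms of Corollary \ref{eis} for $Q=R/\lambda^k$ are the reductions of a non-zero eigenvector in $\widehat{\mathcal A}_S$.
\end{proof}

\section{Fourier norms}

\begin{defn}
Let $V$ be an $\mathbb F_p$-vector space and let $\Phi:V\to L$ be a function. On a finite subgroup $Y$ it is uniquely a linear combination of characters $Y\to\mu_p$. Let $[\Phi]_Y$ be the largest absolute value of a coefficient, and put $[\Phi]_V=\sup_Y[\Phi]_Y$.
\end{defn}

\begin{lemma}\label{norm}
The following hold:
\begin{enumerate}
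\item[$(i)$] we have $\sup|\Phi|_p\leq[\Phi]_V$ and $[\Phi\Phi']_V\leq[\Phi]_V[\Phi']_V$, and an upper bound for the norm is preserved by pull-back along linear maps and by pointwise limits,
\item[$(ii)$] for $c\in V$ we have $[\Phi(\cdot+c)-\Phi]_V\leq|\lambda|_p[\Phi]_V$,
\item[$(iii)$] if $\Phi$ is supported on a subgroup $V'$ of finite index $r$, then $[\Phi]_V=|r|_p^{-1}[\Phi]_{V'}$,
\item[$(iv)$] if $[\Phi]_V\leq1$ and $\Phi(0)\in R^*$, then multiplication by $\Phi$ preserves norms,
\item[$(v)$] on the tensor product of the spaces of functions of finite norm on $V$ and on $V'$, the norm $[\cdot]_{V\times V'}$ is the tensor product norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Products and pull-backs of characters are characters, and translation multiplies a character by an element of $\mu_p\subset1+\lambda R$. This gives $(i)$ and $(ii)$. In particular $[\Phi]_Y$ increases with $Y$. If $Y+V'=V$ in $(iii)$, the coefficients on $Y$ are $1/r$ times those on $Y\cap V'$. Claim $(iv)$ holds because the group ring of a finite $p$-group over $R$ is local, with evaluation at $0$ as its augmentation. For $(v)$ write a tensor as $\sum\Phi_j\otimes\Phi'_j$ with the $\Phi_j$ orthonormal. Taking coefficients first in the second variable and then in the first shows that its norm is $\max[\Phi_j']_{V'}$.
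\end{proof}

\begin{lemma}\label{cont}
Let $V$ be a compact metrisable $\mathbb F_p$-vector space, let $V'$ be a dense subgroup and let $O$ be a dense open subset. Let $\Phi:V'\to L$ have finite norm and agree on $V'\cap O$ with a continuous function on $O$. Then $\Phi$ extends to a continuous function on $V$, and $[\Phi]_V=[\Phi]_{V'}$.
\end{lemma}

\begin{proof}
Given $a_0\in V$ and $k\geq1$, choose $c_1,\ldots,c_k\in V'$ such that $a_0+c_I\in O$ for every non-empty set $I$ of indices, where $c_I=\sum_{i\in I}c_i$. This is possible because it is a dense open condition on $V^k$. By Lemma \ref{norm}$(i)$ and $(ii)$,
$$\Big|\Phi(a)+\sum_{I\neq\emptyset}(-1)^{\#I}\Phi(a+c_I)\Big|_p\leq|\lambda|_p^k[\Phi]_{V'}\qquad(a\in V').$$
The sum extends continuously to a neighbourhood of $a_0$. So the oscillation of $\Phi$ at $a_0$ is at most $|\lambda|_p^k[\Phi]_{V'}$ for every $k$, which proves the first claim. The inclusion of a finite subgroup into $V$ is a limit of linear maps into $V'$, so the second claim follows from Lemma \ref{norm}$(i)$.
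\end{proof}

\begin{lemma}\label{euler}
For $w\notin S$ let $\Phi_w=\sum_{k\geq0}c_{w,k}1_{\mathfrak p_w^k}$, where $c_{w,k}\in q_w^kR$, and $c_{w,0}$ is a unit which is $1$ for almost all $w$. Let $y$ be an id\`ele and let $Y\subset F$ be a finite subgroup with $y_wY\subset\mathcal O_w$ for all $w\notin S$. Then multiplication by $a\mapsto\prod_{w\notin S}\Phi_w(ay_w)$ preserves $[\cdot]_Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{norm}$(iii)$ and $(i)$ each $\Phi_w$ has norm at most $1$ on $\mathcal O_w$. The product converges pointwise, and its value at $0$ is a unit. Now use Lemma \ref{norm}$(i)$ and $(iv)$.
\end{proof}

\section{Ordinary parts of completions}

\begin{defn}
In this chapter $\pi$ is ordinary and $x$ is any place. Let $\pi_x^\circ$ be the unit ball of $\pi_x$ and put $M_k=\pi_x^\circ/\lambda^k$. Its elements are compactly supported $R/\lambda^k$-valued functions on $X$. A smooth $R[G(F_x)]$-module $M$ killed by a power of $\lambda$ is {\it admissible} if every open subgroup has finitely many fixed vectors in $M$. We call $\Pi_x$ admissible if all the $M_k$ are.

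Put $s=\diag(\varpi_x^{n-1},\ldots,\varpi_x,1)$ and $U=U_s$. For $e\geq1$ let $I_e\subset G(\mathcal O_x)$ be the inverse image of $N(\mathcal O_x/\mathfrak p_x^e)$. Then $M^{N_0}=\bigcup_eM^{I_e}$, and by the Iwahori decomposition the commuting operators $U_t$ preserve each $M^{I_e}$. If $M$ is admissible, $M^{N_0}$ is therefore the direct sum of a part on which $U$ is locally nilpotent and a part $\Ord(M)$ on which $U$, and hence every $U_t$, is invertible.
\end{defn}

\begin{prop}\label{adm}
The representation $\Pi_x$ is admissible and its smooth vectors form $\pi_x$.
\end{prop}

\begin{proof}
For the first claim it is enough to treat $M_1$. Fix a level $\mathfrak n$ and a place $v$ prime to it at which $\pi$ is ordinary. Let $f$ be a finitely supported $R/\lambda$-valued function on vector bundles with level $\mathfrak n$ structure, taken up to twist, which is an eigenvector of the $T_{v,i}$ with non-zero eigenvalues. We show that its support lies in a fixed finite set.

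Suppose that $f(\mathcal V)\neq0$ and that the Harder--Narasimhan slopes of $\mathcal V$ satisfy $\mu_r-\mu_{r+1}>2g_{\mathcal C}-2+\deg(\mathfrak n)+\deg(v)$ and $\mu_r>\mu_{r+1}$. Let $\mathcal V'$ be the corresponding subbundle of rank $r$. By Serre duality $\Hom(\mathcal V/\mathcal V',\mathcal V'(-\mathfrak n))$ surjects onto the maps between the fibres at $v$. This $p$-group acts on $\mathcal V$ by automorphisms preserving the level structure. It permutes the terms of $T_{v,n-r}f(\mathcal V)$, which are indexed by the $r$-dimensional subspaces of the fibre of $\mathcal V$, and it fixes only the fibre of $\mathcal V'$. So $T_{v,n-r}f(\mathcal V)=f(\mathcal V^+)$, where $\mathcal V^+$ is an extension of $(\mathcal V/\mathcal V')(-v)$ by $\mathcal V'$. Then $f(\mathcal V^+)\neq0$ and the gap has grown. Repeating this contradicts the finiteness of the support. So all gaps are bounded on the support, as required.

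A smooth vector $f$ of $\Pi_x$ is a smooth function on $X$ with the Hecke eigenvalues of $\pi$ at almost all places. Thus it is an automorphic form. The space of automorphic forms decomposes according to cuspidal support (\cite{MW}, I.3.6 and III.3.2). By Theorem 4.4 of \cite{JS} the eigenvalues of $\pi$ occur for no other cuspidal support, so $f\in\pi$ by multiplicity one. Finally some Hecke operator away from $x$ projects $\pi$ onto $\pi_x\otimes\phi^x$. By continuity it is the identity on $\Pi_x$, so $f\in\pi_x\otimes\phi^x$.
\end{proof}

\begin{defn}
For $j\in\mathbb Z$ put $N_j=s^{-j}N_0s^j$. These groups increase to $N(F_x)$. For a smooth $R[N(F_x)]$-module $M$ and a smooth character $\varepsilon:N(F_x)\to\mu_p$, let $M^{N_j,\varepsilon}$ be the submodule on which $N_j$ acts by $\varepsilon$. Put
$$\mathcal J_\varepsilon(M)=\varinjlim_jM^{N_j,\varepsilon},$$
with the transition maps $\sum_{u\in N_{j+1}/N_j}\varepsilon(u)^{-1}u$. This functor is left exact.
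\end{defn}

\begin{lemma}\label{J}
Let $M$ be admissible and put $Z=\Ord(M)$. The rule $z\cdot1_{uN_j}\mapsto us^{-j}U^jz$ defines an $N(F_x)$-equivariant injection $C_c^\infty(N(F_x),Z)\to M$. For every $\varepsilon$ it induces an isomorphism $Z\cong\mathcal J_\varepsilon(M)$ which is functorial in $M$.
\end{lemma}

\begin{proof}
Under $s^{-j}:M^{N_0}\cong M^{N_j}$ the transition maps for $\varepsilon=1$ become $U$. So the rule is well defined and $\mathcal J_1(M)=Z$. Write $\mathcal S=C_c^\infty(N(F_x),Z)$. A non-zero element of the kernel, supported on $N_j$, would generate a finite module under the pro-$p$ group $N_j$. This would contain a non-zero fixed vector $z\cdot1_{N_j}$, whose image is not zero. So the map is injective.

As an $N_j$-module $\mathcal S$ is a direct sum of coinduced modules indexed by $N_j\backslash N(F_x)$. Hence $H^1(N_j,\mathcal S)=0$ and $\mathcal J_1(\mathcal S)=Z$. The map $\mathcal J_1(\mathcal S)\to\mathcal J_1(M)$ is thus an isomorphism, and $M'=M/\mathcal S$ satisfies $\mathcal J_1(M')=0$. As $\varepsilon\equiv1$ modulo $\lambda$,
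$$\mathcal J_\varepsilon(M')[\lambda]=\mathcal J_\varepsilon(M'[\lambda])=\mathcal J_1(M'[\lambda])=0.$$
So $\mathcal J_\varepsilon(M')=0$ and $\mathcal J_\varepsilon(M)=\mathcal J_\varepsilon(\mathcal S)$. Multiplication of functions by $\varepsilon$ identifies the latter with $\mathcal J_1(\mathcal S)=Z$.
\end{proof}

\begin{notn}\label{whit}
Choose a non-trivial character $\tau:F\backslash\mathbb A\to\mu_p$ which is trivial on $\mathcal O_x$, and put $\tau(u)=\tau(\sum_iu_{i,i+1})$ for $u\in N(\mathbb A)$. The Whittaker function of $f\in\pi$ is
$$W_f(g)=\int_{N(F)\backslash N(\mathbb A)}f(ug)\tau(u)^{-1}du,$$
for the measure of total mass $1$. For a pure tensor it is a product $\prod_wW_w$. Take $\phi^x$ to be a pure tensor with $W_w(1)\neq0$ for all $w\neq x$. Take $S\ni x$ so large that for $w\notin S$ the representation $\pi$ is ordinary at $w$, the character $\tau$ has conductor $\mathcal O_w$, and $W_w$ is spherical with $W_w(1)=1$.

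For diagonal $t$ put $\delta(t)=\prod_{i<j}|t_i/t_j|$ and $\Phi_w(t)=W_w(t)\delta(t)^{-1}\chi_w(t)^{-1}$. Let $w\notin S$, put $\alpha_j=q_w^{j-1}\chi_j(w)$, and suppose that $t_i/t_{i+1}$ has valuation $k_i\geq0$ for all $i$. Shintani's formula \cite{Sh} reads
\begin{equation}\label{shin}
\Phi_w(t)=\prod_{a<b}\Big(1-\frac{\alpha_b}{\alpha_a}\Big)^{-1}\sum_{\rho\in S_n}\mathrm{sgn}(\rho)\prod_{i=1}^{n-1}\Big(\frac{\alpha_{\rho(1)}\cdots\alpha_{\rho(i)}}{\alpha_1\cdots\alpha_i}\Big)^{k_i+1}.
\end{equation}
Each of the last fractions is either $1$ or divisible by $q_w$. So $\Phi_w(t)$ is a unit, and it changes by a multiple of $q_w^k$ when one $k_i$ passes from $k-1$ to $k$.

Fix $v\notin S$ and put $t_l=\diag(\varpi_v^{n-1},\ldots,\varpi_v,1)^l\in G(F_v)$. For a compact open subgroup $N'\subset N(\mathbb A^v)$ put $N'_l=N'\times t_lN(\mathcal O_v)t_l^{-1}$. For large $l$ the group $N(F)$ acts freely on $N(\mathbb A)/N'_l$. Indeed conjugation in $N(\mathbb A)$ preserves the first non-zero superdiagonal of a matrix, and a non-zero element of $F$ cannot be bounded away from $v$ and highly divisible at $v$. So for large $l$ and every right $N'_l$-invariant function $b$ we have
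\begin{equation}\label{int}
\int_{N(F)\backslash N(\mathbb A)}b(u)\,du=\vol(N'_0)\,\delta(t_l)\sum_{u\in N(F)\backslash N(\mathbb A)/N'_l}b(u).
\end{equation}
\end{notn}

\begin{prop}\label{nonzero}
We have $\varprojlim_k\Ord(M_k)\neq0$.
\end{prop}

\begin{proof}
For $\phi\in(\pi_x^\circ)^{N_j,\tau}$ with $j\geq0$ put $f=\phi\otimes\phi^x$ and $\ell(\phi)=[N_j:N_0]^{-1}W_f(1)$. This is compatible with the transition maps, so it defines a map $\ell:\mathcal J_\tau(\pi_x^\circ)\to L$. It is non-zero, because averaging a vector over $N_0$ does not change $W_f(1)$.

The function $u\mapsto f(ut_l)\tau(u)^{-1}$ has values in $R$. It is right invariant under $N'_l$, where $N'$ is the product of $N_j$ and a group which depends only on $\phi^x$. By (\ref{shin}) the number $W_f(t_l)$ is $\delta(t_l)W_f(1)$ times a unit. So (\ref{int}) gives $W_f(1)\in\vol(N'_0)R$. Since $\vol(N'_0)$ is a fixed multiple of $[N_j:N_0]$, the map $\ell$ is bounded.

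Hence $\mathcal J_\tau(\pi_x^\circ)$ has an element which is not divisible by $\lambda$. By left exactness its image in $\mathcal J_\tau(M_1)$ is non-zero. Its images in the modules $\mathcal J_\tau(M_k)\cong\Ord(M_k)$ form the required element.
\end{proof}

\begin{lemma}\label{class}
Let $Z$ be the largest direct summand of the finitely generated $R$-module $(\pi_x^\circ)^{I_e}$ on which $U$ is invertible. Then $U_t$ acts on $Z$ by $\chi_x(t)$.
\end{lemma}

\begin{proof}
The map $C_c^\infty(N(F_x),Z)\to\pi_x^\circ$ defined as in Lemma \ref{J} is injective modulo $\lambda$, hence injective. Invert $p$ and apply the exact functor of $(N(F_x),\tau)$-coinvariants. The uniqueness of Whittaker functionals shows that $\phi\mapsto W_{\phi\otimes\phi^x}(1)$ is injective on $Z$. So we may assume that $Z=R\phi$, that $W_x(1)\neq0$, and that $U_t\phi=\xi(t)\phi$ for a character $\xi:D^+\to R^*$. Then $W_x(t)=\delta(t)\xi(t)W_x(1)$ on $D^+$.

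Fix $i<n$ and put $\omega(a)=\diag(a,\ldots,a,1,\ldots,1)$, with $i$ entries equal to $a$. Let $Y_l$ be the finite group of $a\in F$ which are integral away from $v$ and have a pole of order at most $l$ at $v$. For $f=\phi\otimes\phi^x$ and $a\in Y_l$ consider
$$\delta(t_l)^{-1}\int_{N(F)\backslash N(\mathbb A)}f(ut_l)\,\tau\Big(au_{i,i+1}+\sum_{j\neq i}u_{j,j+1}\Big)^{-1}du.$$
The integrand is right $N'_l$-invariant for a group $N'$ independent of $l$ and $a$. By (\ref{int}) the norm $[\cdot]_{Y_l}$ of this function of $a$ is therefore bounded for large $l$. The function vanishes at $a=0$ because $f$ is cuspidal. For $a\neq0$ it equals
$$\delta(t_l)^{-1}W_f(\omega(a)t_l)=\chi(t_l)\prod_w\Phi_w(\omega(a)t_l),$$
as $\delta$ and $\chi$ are trivial on rational matrices. By (\ref{shin}) and Lemma \ref{euler} the factors with $w\notin S$ do not affect the norm. So $\prod_{w\in S}\Phi_w(\omega(a))$, extended by zero at $0$, has finite norm on $\bigcup_lY_l$. This group is dense in $\mathcal O_S$ by strong approximation. By Lemma \ref{cont} the product extends continuously to $\mathcal O_S$.

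Setting the coordinates other than $x$ equal to $1$, we see that $(\xi/\chi_x)(\omega(a))$ has a limit as $a\to0$ in $\mathcal O_x$. A multiplicative function with values in $R^*$ which has such a limit is trivial. Since the elements $\omega(a)$, for all $i$, generate $D^+$, we get $\xi=\chi_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The limit in Proposition \ref{nonzero} is contained in $\Pi_x^{N_0}$. A vector of norm $1$ as in the theorem reduces into $\Ord(M_k)$ for every $k$. So by Propositions \ref{adm} and \ref{nonzero} it remains to show that $U_t$ acts on $\Ord(M_k)$ by $\chi_x(t)$.

Let $z\in\Ord(M_k)$ be fixed by $I_e$. We may assume that $S$ contains a place $y\neq x$. By Lemma \ref{dense} the function $z$ is the reduction of an $R$-valued cusp form $f$ invariant under $I_e\times G(\mathcal O^S)$. The $T_{w,i}$, for $w\notin S$, and $U$ generate a finite commutative $R$-algebra of endomorphisms of the $R$-valued cusp forms of this level. Let us apply to $f$ the idempotent of the local factors in which all these operators are units; it fixes $z$. After enlarging $L$ we then have $f=\sum f_{\pi'}$, where each $\pi'$ is ordinary outside $S$ and $f_{\pi'}$ lies in the slope zero part of $U$ on $(\pi')^{I_e}$.

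By Lemma \ref{class}, applied to each $\pi'$, the operator $U_t$ acts on $f$ as the image of $\prod_i\boldsymbol\chi_i(t_i)\in\Lambda$ in $\mathbb T_S$. On the finitely many $\pi'$ and on $\pi$ this element agrees with a polynomial $P$ in the $T_{w,i}$ over $\mathbb Z_p$. Hence $U_tz=Pz=\chi_x(t)z$.
\end{proof}

\section{The product formula}

\begin{notn}\label{kir}
Now let $n=2$. Choose an id\`ele $\mathfrak d$ such that $\mathfrak d\mathcal O$ is the largest $\mathcal O$-submodule of $\mathbb A$ on which $\tau$ is trivial. For $f\in\pi$ put $\phi_f(y)=W_f(\diag(\mathfrak dy,1))$. The Fourier expansion of $f$ is
\begin{equation}\label{four}
f\begin{pmatrix}\mathfrak dy&u\\0&1\end{pmatrix}=\sum_{a\in F^*}\phi_f(ay)\tau(au)\qquad(y\in\mathbb A^*,\ u\in\mathbb A).
\end{equation}
The map $f\mapsto\phi_f$ identifies $\pi$ with the restricted tensor product of the Kirillov models of the $\pi_x$, taken with respect to additive characters of conductor $\mathcal O_x$. In the notation of chapter five,
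$$\|\phi\|_\chi=|\vol(\mathfrak a)|_p\,[\phi^\chi]_{\mathfrak a}.$$
This is independent of $\mathfrak a$ by Lemma \ref{norm}$(iii)$. Another additive character of conductor $\mathcal O_x$ replaces $\phi(a)$ by $\phi(ca)$ for a unit $c$, which leaves the norm unchanged. If $\pi$ is ordinary at $w$, then by (\ref{shin}) the normalised spherical vector satisfies
\begin{equation}\label{sph}
\phi_w^\chi=\sum_{k\geq0}\big(q_w\chi_1(w)^{-2}\big)^k1_{\mathfrak p_w^k},\qquad\|\phi_w\|_\chi=1.
\end{equation}
\end{notn}

\begin{proof}[Proof of Theorem \ref{B}]
Let $f\in\pi$. Choose $S$ so that $\pi$ is ordinary outside $S$ and $\phi_f=\phi_S\prod_{w\notin S}\phi_w$, with $\phi_w$ as in (\ref{sph}). Define $\phi_S^\chi$ on $\prod_{x\in S}F_x^*$ as in the introduction. Let $\mathfrak a=\prod_{x\in S}\mathfrak a_x$ be a product of fractional ideals containing its support. The group $V=F\cap\mathfrak a$ is dense in $\mathfrak a$. We regard $\phi_S^\chi$ as a function on $V$ with the value $0$ at $0$.

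By weak approximation on $\mathbb P^1$ the upper triangular matrices have dense image in $X$. So $\|f\|$ is the largest absolute value of (\ref{four}). As $\phi_S$ is invariant under an open subgroup, weak approximation also allows us to assume that $y_S=1$. Let $Y_y$ be the finite group of $a\in V$ with $ay_w\in\mathcal O_w$ for all $w\notin S$. Since $|\cdot|$ and $\chi_1$ are trivial on $F^*$, the right side of (\ref{four}) is
$$|y|\chi_1(y)\sum_{a\in Y_y}\phi_S^\chi(a)\prod_{w\notin S}\phi_w^\chi(ay_w)\,\tau(au).$$
Every character of $Y_y$ has the form $a\mapsto\tau(au)$. By Lemma \ref{euler} the largest absolute value of this expression, as $u$ varies, is therefore
$$\big|\,|y|\cdot\#Y_y\big|_p\,[\phi_S^\chi]_{Y_y}.$$
By Riemann--Roch $|y|\cdot\#Y_y=q^{1-g_{\mathcal C}+h(y)}\vol(\mathfrak a)$, where $h(y)\geq0$ is the dimension of an $H^1$. Every finite subgroup of $V$ lies in some $Y_y$ with $h(y)=0$. Hence
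$$\|f\|=q^{g_{\mathcal C}-1}\,|\vol(\mathfrak a)|_p\,[\phi_S^\chi]_V.$$

In particular $[\phi_S^\chi]_V$ is finite. By Lemma \ref{cont} the function $\phi_S^\chi$ extends continuously to $\mathfrak a$, and $[\phi_S^\chi]_V=[\phi_S^\chi]_{\mathfrak a}$. Taking pure tensors we see that every $\phi^\chi$, for $\phi\in\pi_x$, extends continuously to $F_x$ and has finite norm. By Lemma \ref{norm}$(v)$ and (\ref{sph}) the last display is the asserted tensor product formula. It shows that $\|\cdot\|_\chi$ is a constant multiple of the supremum norm on $\pi_x\otimes\phi^x$, so it is $G(F_x)$-invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $L=\mathbb Q_p(\mu_p)$. First we show that $E$ comes from a global field. Write $j(E)=b^{p^e}$ with $b\in K-K^p$. Then $K$ is a finite separable extension of the closure of $\mathbb F_p(b)$. By Krasner's lemma $K=F_x$ for a finite extension $F$ of $\mathbb F_p(b)$. As $j(E)\neq0,1728$, the curve $E$ is a quadratic twist of a curve defined over $F$. Every separable quadratic extension of $F_x$ comes from one of $F$, so $E$ descends to a non-isotrivial curve over $F$.

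Let $\pi$ be attached to this curve. By the compatibility of the global and the local Langlands correspondences (\cite{La}, Chapter VII), the representations $\pi_x$ and $V_lE$ determine each other. The unit root of Frobenius at a place of good ordinary reduction is its eigenvalue on the $p$-adic Tate module. So $\chi_x$ and $V_pE$ also determine each other. Define $\Pi(E)$ as the completion of $\pi_x$ for $\|\cdot\|_\chi$. Put $m_K(E)=\log_p\|\phi_x\|_\chi$, where $\phi_x$ is the new vector with $\phi_x(1)=1$. Both depend only on $E$ over $K$.

Claim $(i)$ and the first half of $(ii)$ now follow from Theorems \ref{A} and \ref{B}. The normalised Hecke eigenform satisfies $\phi_{\psi_E}=\prod_x\phi_x$. So Theorem \ref{B} gives $p^{m(E)}=q^{g_{\mathcal C}-1}\prod_x\|\phi_x\|_\chi$, which is the formula in $(ii)$. For good ordinary reduction $(iii)$ is (\ref{sph}). For multiplicative reduction the Tate uniformisation shows that $\chi_1$ is unramified at $x$, with $\chi_1(\varpi_x)=1$ in the split case and $-1$ otherwise. Then $\phi_x(a)=|a|\chi_1(a)1_{\mathcal O_x}(a)$, so $\phi_x^\chi=1_{\mathcal O_x}$, which has norm $1$.
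\end{proof}

\end{document}
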